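\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\partial_\nu^a}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Fractional Lotka-Volterra systems without blow-up]{Uniform H\"older bounds without blow-up:\\ Lotka-Volterra competition with fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of the theorem of Verzini and Zilio on the extension problem for
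\[
(-\Delta)^s u_i=f_i(x,\bu)-\beta u_i^p\sum_{j\neq i}a_{ij}u_j^p,\qquad i=1,\dots,k:
\]
when $k=2$, bounded families of solutions are bounded in $\C^{0,\alpha}$ for all $\alpha<\min(2s,1)$, independently of $\beta$, and their limits as $\beta\to+\infty$ have segregated Lipschitz traces. The proof combines Kato's inequality for horizontal increments with one explicit barrier. It applies unchanged to any $k$ if the matrix $(a_{ij})$ is symmetrizable. A second short argument gives uniform bounds with a small exponent for all $p>0$ and $a_{ij}>0$.
\end{abstract}

\maketitle

\section{Introduction}

Consider $k\geq2$ nonnegative densities which solve
\begin{equation}\label{eq:frac}
(-\Delta)^s u_i=f_i(x,u_1,\dots,u_k)-\beta u_i^p\sum_{j\neq i}a_{ij}u_j^p
\end{equation}
in a region of $\R^N$, $N\geq1$, with $p>0$ and $a_{ij}>0$. For $p=1$ this is the Lotka-Volterra model of competing species. As $\beta\to+\infty$ the densities are forced to separate. To describe the limit one needs estimates which do not depend on $\beta$.

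For the standard diffusion $s=1$ such estimates are well understood. Conti, Terracini and Verzini \cite{ctv} proved H\"older bounds by a blow-up argument, and Caffarelli and Roquejoffre \cite{cr} treated related models of diffusion flames. Lipschitz bounds for many species are due to Wang and Zhang \cite{wz}, Soave and Zilio \cite{sz} and, for asymmetric coefficients, Zhang \cite{zhang}.

For $0<s<1$, competition of Gross-Pitaevskii type was studied in \cite{tvz1,tvz2}, and system \eqref{eq:frac} by Verzini and Zilio \cite{vz}. The proof in \cite{vz} is by contradiction. It builds two blow-up sequences, shows through decay estimates that they stay bounded, identifies the possible limit problems, and excludes each of them by Liouville theorems. For $k\geq3$ it also needs monotonicity formulae of Alt-Caffarelli-Friedman type. Our purpose is to obtain the uniform bounds without any of these steps.

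We work in the setting of \cite{vz}, which is the local form of the extension problem of \cite{cs}. Write $X=(x,y)\in\R^N\times\R$ and $B_r^+=B_r\cap\{y>0\}$, and let $\partial^0B_r^+$ and $\partial^+B_r^+$ be the flat and the curved part of the boundary of $B_r^+$. For $s\in(0,1)$ put
\[
a=1-2s,\qquad L_av=-\div(y^a\nabla v),\qquad \dn v=-\lim_{y\to0^+}y^a\partial_yv,
\]
and let $H^{1;a}$ be the Sobolev space with weight $y^a$. We study nonnegative weak solutions $\bv=(v_1,\dots,v_k)\in H^{1;a}(B_1^+)$ of
\[
\begin{cases}
L_av_i=0&\text{in }B_1^+,\\
\dn v_i=f_{i,\beta}(x,\bv)-\beta v_i^p\sum_{j\neq i}a_{ij}v_j^p&\text{on }\partial^0B_1^+.
\end{cases}\leqno (P)_\beta
\]
Throughout, $\beta>0$, $p>0$, $a_{ij}>0$, and the $f_{i,\beta}$ are continuous and bounded on bounded sets, uniformly in $\beta$. We call $(a_{ij})$ \emph{symmetrizable} if there are $d_1,\dots,d_k>0$ such that
\begin{equation}\label{eq:sym}
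d_ia_{ij}=d_ja_{ji}\qquad\text{for all }i\neq j.
\end{equation}
For two densities this is no restriction: take $d_1=a_{21}$ and $d_2=a_{12}$.

\begin{theorem}\label{thm:main}
Let $k=2$ or, more generally, let \eqref{eq:sym} hold. For all
\[
0<\alpha<\min(2s,1),\qquad 0<\rho<1,\qquad \bar m>0
\]
there is a constant $C$, independent of $\beta$, such that every nonnegative solution of $(P)_\beta$ with $\|\bv\|_{L^\infty(B_1^+)}\leq\bar m$ satisfies
\[
\|\bv\|_{\C^{0,\alpha}(\overline{B_\rho^+})}\leq C.
\]
Moreover, every uniformly bounded sequence of nonnegative solutions $\bv_n$ of $(P)_{\beta_n}$ has a subsequence which converges in $H^{1;a}(B_\rho^+)\cap\C^{0,\alpha}(\overline{B_\rho^+})$ for all such $\alpha$ and $\rho$.
\end{theorem}

\begin{theorem}\label{thm:limit}
In the setting of Theorem \ref{thm:main}, let $\bv$ be the limit of such a subsequence. Suppose that $\beta_n\to+\infty$ and that $f_{i,\beta_n}\to f_i$ locally uniformly, with $f_i$ locally Lipschitz. Then:
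\begin{itemize}
\item the traces $v_i(\cdot,0)$ are locally Lipschitz in $\partial^0B_1^+$;
\item $v_iv_j=0$ on $\partial^0B_1^+$ for $i\neq j$;
\item $L_av_i=0$ in $B_1^+$;
\item if $k=2$, then $\dn(a_{21}v_1-a_{12}v_2)=a_{21}f_1-a_{12}f_2$ on $\partial^0B_1^+$.
\end{itemize}
\end{theorem}

For $k=2$ these are Theorems 1.1 and 1.2 of \cite{vz}. For $k\geq3$, the full range of exponents was reached in \cite[Theorem 1.6]{vz} when $a_{ij}=1$ and either $s=1/2$ or $s<1/4$. The same theorem gives a small exponent when $p\geq1$ or $a_{ij}=1$. These assumptions can be dropped as well.

\begin{theorem}\label{thm:general}
For arbitrary $k\geq2$, $p>0$ and $a_{ij}>0$ there is $\alpha^*>0$, depending only on these data and on $N$ and $s$, such that the conclusions of Theorem \ref{thm:main} hold for $0<\alpha<\alpha^*$.
\end{theorem}

The proof of Theorem \ref{thm:main} starts from the function
\[
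W(x,y)=\sum_id_i\,|v_i(x+h,y)-v_i(x,y)|.
\]
The competition enters the differential inequality for $W$ with a favorable sign, so $\beta$ disappears. The mean value inequality then bounds the increments of the traces, and a barrier carries the bound into $\{y>0\}$. The outcome is a decay estimate for the oscillation, which we iterate.

The sign property is not new. Wang and Zhang \cite{wz} obtained their Lipschitz bound, for $s=p=1$ and symmetric coefficients, by differentiating the system and applying Kato's inequality \cite{kato}; this requires differentiable reactions. What we add is a local version for finite increments, applied at every scale, and the passage from horizontal increments to the full oscillation. At scale $r$ the reaction costs only $O(r^{2s})$, so it need only be bounded.

\begin{remark}
The proofs of Theorems \ref{thm:main} and \ref{thm:limit} use three linear facts without proof: continuity of solutions with bounded Neumann data, the classical maximum principle, and interior gradient estimates. No result of \cite{vz} is used.
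\end{remark}

\begin{remark}
We do not determine the best exponent when \eqref{eq:sym} fails. In particular we do not reprove \cite[Theorem 1.7]{vz}, a separate result on the limiting profiles for $s=1/2$ and $p>1$.
\end{remark}

\section{Preliminary results}\label{sec:prel}

We regard the reaction as a given function $g_i(x)=f_{i,\beta}(x,\bv(x,0))$, and we set $q_{ij}=q_{ji}=\beta v_i^pv_j^p$. Accordingly, by a \emph{solution} we now mean a bounded nonnegative $\bv\in H^{1;a}(B_1^+)$ such that, for some $\beta>0$ and some bounded $\bg=(g_1,\dots,g_k)$,
\begin{equation}\label{eq:weak}
\int_{B_1^+}y^a\nabla v_i\cdot\nabla\varphi=\int_{\partial^0B_1^+}\Big(g_i-\sum_{j\neq i}a_{ij}q_{ij}\Big)\varphi
\end{equation}
for all $i$ and all $\varphi\in H^{1;a}(B_1^+)$ vanishing near $\partial^+B_1^+$. A pair of inequalities such as $L_aW\leq0$, $\dn W\leq b$ is understood in the corresponding weak sense, with $\varphi\geq0$. For a solution we write
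\[
F=\|\bg\|_{L^\infty},\qquad \omega(r)=\sum_i\osc_{B_r^+}v_i .
\]
Constants $C$ may depend on $N,s,k,p,(a_{ij})$ and on the exponents and the radius $\rho$ in the statement at hand. They never depend on $\beta$.

Solutions are smooth in $\{y>0\}$. They are also continuous up to $\partial^0B_1^+$, because this holds for every weak solution of $L_av=0$ with $\dn v\in L^\infty$; see \cite[Section 2.2]{jlx}, Proposition 2.4 of the arXiv version (if $N=1$, add a dummy variable). We use this fact only qualitatively.

The class of solutions is invariant under scaling. If $0<r\leq1-|x_0|$, then
\begin{equation}\label{eq:scale}
\bv((x_0,0)+rX)\quad\text{is a solution with data}\quad r^{2s}\beta,\quad r^{2s}\bg(x_0+rx).
\end{equation}

The three lemmas below are standard, and we include their short proofs.

\begin{lemma}[Energy estimate]\label{lem:energy}
For $\rho<1$ and $i\neq j$, every solution satisfies
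\[
\int_{B_\rho^+}y^a|\nabla v_i|^2\leq C(\omega(1)+F)^2,\qquad \int_{\partial^0B_\rho^+}q_{ij}\leq C(\omega(1)+F).
\]
\end{lemma}

\begin{proof}
Let $\eta\in\C_c^\infty(B_1)$ equal $1$ on $B_\rho$, and let $z=v_i-\inf_{B_1^+}v_i$, so that $0\leq z\leq\omega(1)$. Take $\varphi=\eta^2z$ in \eqref{eq:weak}. The competition term is nonpositive, so Young's inequality gives
\[
\int y^a\eta^2|\nabla v_i|^2\leq4\int y^az^2|\nabla\eta|^2+2F\int_{\{y=0\}}\eta^2z\leq C(\omega(1)+F)^2 .
\]
The second estimate follows from this one on taking $\varphi=\eta^2$.
\end{proof}

\begin{lemma}[Mean value inequality; compare \cite{css}]\label{lem:mean}
Let $W\in H^{1;a}(B_{1/2}^+)$ be nonnegative and continuous up to the flat boundary. If $L_aW\leq0$ and $\dn W\leq b$ for a constant $b\geq0$, then
\[
W(0)\leq C\int_{B_{1/2}^+}y^aW+Cb.
\]
\end{lemma}

\begin{proof}
The function $U=W+by^{2s}/(2s)$ satisfies $L_aU\leq0$ and $\dn U\leq0$. Put $H(r)=\int_{\partial^+B_1^+}y^aU(rX)\,d\sigma$. Testing with $\varphi(X)=\int_{|X|}^{1/2}\zeta$, where $0\leq\zeta\in\C_c^\infty(0,1/2)$, gives $\int\zeta(r)r^{N+a}H'(r)\,dr\geq0$. Hence $H$ is nondecreasing, and $W(0)=U(0)$ is at most the $y^a$-weighted average of $U$ over $B_{1/2}^+$.
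\end{proof}

\begin{lemma}[Iteration]\label{lem:iter}
Let $0<\alpha<\min(2s,1)$. Suppose that there are $\theta\in(0,1)$, $0<\lambda<\theta^\alpha$ and $K>0$ such that every solution satisfies
\[
\omega(\theta)\leq\lambda\,\omega(1)+KF.
\]
Then for $\rho<1$ every solution satisfies $\|\bv\|_{\C^{0,\alpha}(\overline{B_\rho^+})}\leq CM$, where $M=\|\bv\|_{L^\infty}+F$ and $C$ depends also on $\theta,\lambda,K$.
\end{lemma}

\begin{proof}
For $|x|\leq\rho$ let $\omega(x,r)$ be the sum of the oscillations of the $v_i$ on $B_r((x,0))\cap B_1^+$. Put $r_n=(1-\rho)\theta^n$ and $t_n=r_n^{-\alpha}\omega(x,r_n)$. By \eqref{eq:scale} and $\alpha<2s$,
\[
t_{n+1}\leq\lambda\theta^{-\alpha}t_n+K\theta^{-\alpha}F .
\]
Since $\lambda\theta^{-\alpha}<1$, we get $t_n\leq CM$. Therefore $\omega(x,r)\leq CMr^\alpha$ for all $r>0$.

Let $X=(x,y)\in B_\rho^+$. The interior gradient estimate for $\Delta+ay^{-1}\partial_y$, in the ball of center $X$ and radius $(1-\rho)y/2$, gives
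\[
|\nabla\bv(X)|\leq C\omega(x,2y)/y\leq CMy^{\alpha-1}.
\]
Now let $X'\in B_\rho^+$ and $\ell=|X-X'|$. If $\ell\leq y/2$, integration along the segment gives $|\bv(X)-\bv(X')|\leq CM\ell y^{\alpha-1}\leq CM\ell^\alpha$. If $\ell>y/2$, then $|\bv(X)-\bv(X')|\leq\omega(x,3\ell)\leq CM\ell^\alpha$.
\end{proof}

\section{The translation argument}

For $h\in\R^N$ write $D_hw(x,y)=w(x+h,y)-w(x,y)$. The next proposition is the only step in the proof of Theorem \ref{thm:main} which uses more about the competition than its sign.

\begin{proposition}\label{prp:transl}
Assume \eqref{eq:sym}. For every solution and every $|h|\leq1/4$,
\[
|\bv(h,0)-\bv(0,0)|\leq C|h|\,(\omega(1)+F)+C\|D_h\bg\|_{L^\infty(\partial^0B_{1/2}^+)}.
\]
\end{proposition}

\begin{proof}
Let $W=\sum_id_i|D_hv_i|$, and let $\sigma_i=\sgn D_hv_i$, with $\sgn0=0$. Since $L_a$ commutes with horizontal translations, $z=D_hv_i$ satisfies
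\[
L_az=0\quad\text{in }B_{1/2}^+,\qquad \dn z=D_hg_i-\sum_{j\neq i}a_{ij}D_hq_{ij}\quad\text{on }\partial^0B_{1/2}^+.
\]
Test with $\varphi z/\sqrt{z^2+\eps^2}$, where $\varphi\geq0$ is smooth and supported in $B_{1/2}$. Drop the nonnegative term containing $\varphi|\nabla z|^2$ and let $\eps\to0$. By dominated convergence we obtain Kato's inequality
\[
\int y^a\nabla|D_hv_i|\cdot\nabla\varphi\leq\int_{\{y=0\}}\sigma_i\Big(D_hg_i-\sum_{j\neq i}a_{ij}D_hq_{ij}\Big)\varphi .
\]
Multiply by $d_i$ and sum over $i$. By \eqref{eq:sym}, the competition terms add up to
\[
-\sum_{i<j}d_ia_{ij}\,(\sigma_i+\sigma_j)\,D_hq_{ij}.
\]
Each product $(\sigma_i+\sigma_j)D_hq_{ij}$ is nonnegative. Indeed, if $\sigma_i+\sigma_j>0$, then $D_hv_i\geq0$ and $D_hv_j\geq0$, whence $D_hq_{ij}=\beta D_h(v_i^pv_j^p)\geq0$. If $\sigma_i+\sigma_j<0$, all these inequalities are reversed. Thus
\[
L_aW\leq0\quad\text{in }B_{1/2}^+,\qquad \dn W\leq\sum_id_i|D_hg_i|\quad\text{on }\partial^0B_{1/2}^+ .
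\]
On the other hand, the weight does not depend on $x$, so the Cauchy-Schwarz inequality and Lemma \ref{lem:energy} give
\[
\int_{B_{1/2}^+}y^aW\leq C|h|\int_{B_{3/4}^+}y^a|\nabla\bv|\leq C|h|\,(\omega(1)+F).
\]
Lemma \ref{lem:mean} now gives the required bound for $W(0)$.
\end{proof}

\section{Uniform H\"older bounds}

We first pass from the increments of the traces to the oscillation in a half ball.

\begin{proposition}\label{prp:decay}
Assume \eqref{eq:sym} and let $0<\gamma<\min(2s,1)$. There is $C_0$ such that every solution satisfies
\[
\omega(\theta)\leq C_0\theta^\gamma\omega(1)+C_0F\qquad\text{for }0<\theta\leq1/4.
\]
\end{proposition}

\begin{proof}
Consider the barrier
\[
\psi(X)=|X|^\gamma+\frac{N}{2s-\gamma}\,y^\gamma .
\]
In $\{y>0\}$ we have
\[
y^{-a}L_a\psi=\gamma Ny^{\gamma-2}-\gamma(N+\gamma-2s)|X|^{\gamma-2}>0,
\]
because $y\leq|X|$ and $\gamma<2s$. For $C$ large, the inequality
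\[
|v_i-v_i(0)|\leq C\big(\omega(1)\psi+F\big)
\]
holds on the whole boundary of $B_{1/4}^+$. On the curved part this is because $\psi\geq1/4$. On the flat part it follows from Proposition \ref{prp:transl}, since $|x|\leq|x|^\gamma=\psi(x,0)$ and $|D_h\bg|\leq2F$. Both $v_i$ and $\psi$ are continuous in the closed half ball and smooth inside, so the classical maximum principle extends the inequality to $B_{1/4}^+$. Finally, $\psi\leq C\theta^\gamma$ in $B_\theta^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\gamma$ with $\alpha<\gamma<\min(2s,1)$, and then $\theta\leq1/4$ with $C_0\theta^\gamma<\theta^\alpha$. Since $F$ is bounded in terms of $\bar m$, uniformly in $\beta$, Proposition \ref{prp:decay} and Lemma \ref{lem:iter} give the H\"older bound.

Let $\bv_n$ be a uniformly bounded sequence of solutions. The bound just proved holds on an open range of exponents. By the Arzel\`a-Ascoli theorem and interpolation, a subsequence therefore converges in $\C^{0,\alpha}(\overline{B_\rho^+})$ for all admissible $\alpha$ and $\rho$. Fix $\eta\in\C_c^\infty(B_1)$ and put $z=v_{i,n}-v_{i,m}$. By Lemma \ref{lem:energy}, $\dn z$ is bounded in $L^1(\supp\eta\cap\{y=0\})$, uniformly in $n$ and $m$. Testing the equation for $z$ with $\eta^2z$ gives
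\[
\int y^a\eta^2|\nabla z|^2\leq C\big(\|z\|_\infty^2+\|z\|_\infty\big),
\]
with the norms taken on $\supp\eta\cap\{y\geq0\}$. The right-hand side tends to $0$ as $n,m\to\infty$, so the subsequence converges in every $H^{1;a}(B_\rho^+)$.
\end{proof}

This completes the proof of the main theorem. In the rest of this section we drop \eqref{eq:sym}. We shall need local boundedness and the weak Harnack inequality, in the following form. Let $U\in H^{1;a}(B_1^+)$ be nonnegative with $L_aU=0$, and let $b\geq0$ be a constant. Then
\begin{align}
\dn U\leq b\quad&\Longrightarrow\quad\sup_{B_{1/8}^+}U\leq C\int_{B_{1/2}^+}y^aU+Cb,\label{eq:sub}\\
\dn U\geq-b\quad&\Longrightarrow\quad\int_{B_{1/2}^+}y^aU\leq C\inf_{B_{1/8}^+}U+Cb.\label{eq:super}
\end{align}
These estimates go back to \cite{fks}. They are contained in parts (i) and (ii) of the proposition of \cite{jlx} quoted in Section \ref{sec:prel}.

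The next proof ends with Widman's hole-filling trick \cite{widman}. It also uses a partial version of the combination $v_i-\sum_{j\neq i}(a_{ij}/a_{ji})v_j$ familiar from \cite{ctv,vz}.

\begin{proposition}\label{prp:hole}
For arbitrary $p>0$ and $a_{ij}>0$ there is $C_1>0$ such that every solution satisfies
\[
\omega(1/8)\leq C_1\delta,\qquad\text{where }\ \delta=\omega(1)-\omega(1/8)+F.
\]
\end{proposition}

\begin{proof}
Let $m_i=\sup_{B_1^+}v_i$ and $z_i=m_i-v_i\geq0$. It suffices to show that $z_i\leq C\delta$ in $B_{1/8}^+$ for every $i$. We have $\dn z_i\geq-F$ and
\[
\inf_{B_{1/8}^+}z_i\leq\osc_{B_1^+}v_i-\osc_{B_{1/8}^+}v_i\leq\delta .
\]
Hence \eqref{eq:super} gives
\begin{equation}\label{eq:L1}
\int_{B_{1/2}^+}y^az_i\leq C\delta .
\end{equation}

\emph{Step 1: a good point on the flat boundary.} Fix a radial function $0\leq\eta\in\C_c^\infty(B_{1/2})$ with $\eta(0)=1$, and let $\varphi=(1+y^{2s}/(2s))\eta$. Since $|\partial_y\eta|\leq Cy$, we have $|L_a\varphi|\leq Cy^a$. On $\{y=0\}$ we have $\varphi=\eta$ and $\dn\varphi=-\eta$. Using $\varphi$ in \eqref{eq:weak} and integrating by parts, we find
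\[
\int_{\{y=0\}}\eta\Big(z_i+\sum_{j\neq i}a_{ij}q_{ij}\Big)=\int z_iL_a\varphi+\int_{\{y=0\}}\eta g_i\leq C\delta,
\]
by \eqref{eq:L1}. Summing over $i$, we obtain a constant $K$ and a single point $\bar X\in\partial^0B_{1/2}^+$ such that
\[
z_i(\bar X)\leq K\delta,\qquad q_{ij}(\bar X)\leq K\delta\qquad\text{for all }i\neq j.
\]

\emph{Step 2: small and large densities.} Let $J=\{j:m_j\leq2K\delta\}$. For $j\in J$ we already have $z_j\leq2K\delta$. For $i\notin J$ we have $v_i(\bar X)\geq m_i/2$. Therefore, for distinct $i,l\notin J$,
\[
q_{il}\leq\beta m_i^pm_l^p\leq4^pq_{il}(\bar X)\leq4^pK\delta\qquad\text{on all of }\partial^0B_1^+ .
\]
Fix $i\notin J$ and put
\[
U=z_i+\sum_{j\in J}\frac{a_{ij}}{a_{ji}}v_j\geq0 .
\]
In $\dn U$ the terms $q_{ij}$ with $j\in J$ cancel, and the other competition terms coming from the $v_j$, $j\in J$, are nonpositive. Thus
\[
\dn U\leq CF+\sum_{l\notin J,\ l\neq i}a_{il}q_{il}\leq C\delta .
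\]
Also $\int_{B_{1/2}^+}y^aU\leq C\delta$, by \eqref{eq:L1} and the definition of $J$. Now \eqref{eq:sub} gives $z_i\leq U\leq C\delta$ in $B_{1/8}^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Proposition \ref{prp:hole} says that $\omega(1/8)\leq\lambda(\omega(1)+F)$ with $\lambda=C_1/(1+C_1)<1$. Hence Lemma \ref{lem:iter} applies to every
\[
\alpha<\alpha^*:=\min\big(2s,\,1,\,\log_8(1/\lambda)\big).
\]
The compactness argument in the proof of Theorem \ref{thm:main} did not use \eqref{eq:sym}, and it applies unchanged.
\end{proof}

\section{Lipschitz regularity of the segregated traces}

The Lipschitz bound comes from Proposition \ref{prp:transl} as well. This time we keep the term $D_h\bg$ instead of bounding it by $2F$.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The equations $L_av_{i,n}=0$ pass to the limit. So does, for $k=2$, the boundary condition for $a_{21}v_{1,n}-a_{12}v_{2,n}$, in which the competition terms cancel. By Lemma \ref{lem:energy}, $\int_{\partial^0B_\rho^+}v_{i,n}^pv_{j,n}^p\leq C/\beta_n$ for $i\neq j$, and this gives segregation.

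It remains to prove that $\bu=\bv(\cdot,0)$ is locally Lipschitz. Put $g_i(x)=f_i(x,\bu(x))$, and note that the reactions $\bg_n$ of the $\bv_n$ converge to $\bg$ locally uniformly. Fix $\rho<1$ and $|h|\leq(1-\rho)/2$. From now on, constants may also depend on the uniform bounds for $\bv_n$ and $\bg_n$ and on the local Lipschitz constants of the $f_i$, but not on $h$.

Let $|x|<\rho$ and $0<r\leq\rho-|x|$. If $|h|\leq r/4$, we apply Proposition \ref{prp:transl} to $\bv_n$, rescaled as in \eqref{eq:scale}, and let $n\to\infty$. This yields
\[
|D_h\bu(x)|\leq C\frac{|h|}{r}+Cr^{2s}\sup_{|x'-x|\leq r/2}|D_h\bg(x')| .
\]
If $|h|>r/4$, the same inequality holds because $\bu$ is bounded. Since $|D_h\bg|\leq C(|h|+|D_h\bu|)$ and $r<1$, we may replace $\bg$ by $\bu$ on the right-hand side.

Now let $S=\max_{|x|\leq\rho}(\rho-|x|)|D_h\bu(x)|$, and take $r=\eps(\rho-|x|)$ with $\eps\in(0,1)$. For $|x'-x|\leq r/2$ we have $\rho-|x'|\geq(\rho-|x|)/2$. Multiplying the inequality by $\rho-|x|$ and maximizing over $x$, we obtain
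\[
S\leq C\eps^{-1}|h|+2C\eps^{2s}S .
\]
Choosing $\eps$ with $2C\eps^{2s}\leq1/2$ gives $S\leq C|h|$. As $\rho<1$ is arbitrary, $\bu$ is locally Lipschitz.
\end{proof}

\end{document}
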